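\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title[$A_u(Q)$ and $B_u(Q)$ without fusion rules]
{Classification and Decomposition of the Quantum Groups
$A_u(Q)$ and $B_u(Q)$ without Fusion Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wang's theorems on the universal compact quantum
groups. These classify $A_u(Q)$ for $Q>0$ and $B_u(Q)$ for
$Q\bar Q\in\RR I_n$, show that they are freely indecomposable, and express
every other $A_u(Q)$ and $B_u(Q)$ as a free product of them. One linear
functional, read off from the defining relations, takes the place of
Banica's fusion rules.
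\end{abstract}

\maketitle

\section*{Introduction}

A \emph{compact matrix quantum group} \cite{Wor} is a unital $C^*$-algebra
$C$ generated by the entries of a square matrix $u$, such that $u$ and $u^t$
are invertible and $u_{ij}\mapsto\sum_k u_{ik}\otimes u_{kj}$ extends to a
$*$-homomorphism $\Phi:C\to C\otimes C$. Write $\bar u=(u_{ij}^*)$. For
$Q\in GL(n,\CC)$, the quantum groups of Wang and Van Daele \cite{W1,VDW} are
the universal $C^*$-algebras generated by a unitary $n\times n$ matrix $u$
with invertible transpose, subject to
\[
A_u(Q):\quad u^tQ\bar u=Q;\qquad\qquad B_u(Q):\quad u^tQu=Q .
\]
For $S\in U(n)$ and $z\in\CC^*$, passing from $u$ to $S^*uS$ gives
\begin{equation}\label{basis}
A_u(Q)\cong A_u(zS^tQ\bar S),\qquad B_u(Q)\cong B_u(zS^tQS).
\end{equation}

Wang \cite{W} classified $A_u(Q)$ for $Q>0$ and $B_u(Q)$ for
$Q\bar Q\in\RR I_n$, and showed that they are the free building blocks of
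both families. His results are Theorems 1--4 below. The difficult point is
that an isomorphism is not assumed to respect the generators. Wang recognizes
$u$ and $\bar u$ as the smallest non-trivial representations, which he
deduces from the fusion rules of Banica \cite{B1,B2}. Those rest on
Tannaka--Krein duality, a count of intertwiners, and a comparison with the
characters of $SU(2)$ or the moments of a circular variable. Wang also uses
Woronowicz's $F$-matrices and the classification of the irreducible
representations of a free product. Since then, Malacarne \cite{M} has
shortened the proof of the duality theorem, and Bichon \cite{Bi1,Bi2} has
extended the classification to Hopf algebras, obtaining the fusion rules from
monoidal equivalences and the diamond lemma (see also \cite{Ch}).

The aim of this paper is to prove the four theorems without any of these
tools. The defining relations say that certain contractions and insertions
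of tensors are intertwiners. We show that, for a tensor $\xi$ killed by all
contractions, the projection onto $\CC\xi$ is implemented by a linear
functional on the algebra. The small representations are then found by the
rank--nullity theorem. This gives the classification, and, when applied to
the retraction of a free product onto a factor, the indecomposability as
well. Both families are handled together.

Several ingredients are borrowed. The strategy of minimal dimension, the
recursion for dimensions (needed here only as an inequality) and the argument
of Section 4 are from \cite{W}. Moving contractions past insertions is a step
in \cite{B1}. Viewing functionals as families of operators that commute with
the relations is the starting point of \cite{M}. The spaces $K_x$ below are
familiar as the ranges of Jones--Wenzl projections, and shortest words are
used in \cite{Ch}. Our contribution is the shortcut through
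Lemma~\ref{proj} and the retraction argument.

Morphisms are unital $*$-homomorphisms preserving $\Phi$, representations are
finite dimensional, and $h$ is the Haar state. Linear maps are applied to
matrices entrywise. Free products are full and unital, with the coproduct
extending those of the factors \cite{W1}. We quote only the following general
facts.

(a) \emph{Peter--Weyl theory} \cite{Wor}. Every representation is equivalent
to a direct sum of irreducible unitary ones, Schur's lemma holds, and
equivalent unitary representations are unitarily equivalent. If $v$ is an
irreducible representation, so is $\bar v$. Every irreducible representation
occurs in a tensor product of copies of $u$ and $\bar u$.

(b) A Hopf $*$-algebra generated by the entries of a unitary corepresentation
embeds in its enveloping $C^*$-algebra (\cite{DK}; see also
\cite[Theorem 1.6.7]{NT}). Thus the $*$-subalgebra generated by the $u_{ij}$
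in $A_u(Q)$ or $B_u(Q)$ is the universal $*$-algebra with the same relations.

\section{The small representations of $A_u(Q)$ and $B_u(Q)$}

In this section $C$ is either $A_u(Q)$ with $Q>0$, or $B_u(Q)$ with
$Q\bar Q\in\RR I_n$. In the second case we rescale $Q$ so that
$Q\bar Q=\pm I_n$. Let $\mathcal C\subset C$ be the $*$-algebra generated by
the $u_{ij}$.

For $A_u(Q)$ we use two letters $\alpha,\beta$, with $\bar\alpha=\beta$ and
$\bar\beta=\alpha$, and put
\[
u_\alpha=u,\qquad u_\beta=Q^{1/2}\bar uQ^{-1/2},\qquad
E_\alpha=\bar Q^{-1/2},\qquad E_\beta=Q^{1/2}.
\]
For $B_u(Q)$ we use one letter $\alpha=\bar\alpha$, and put $u_\alpha=u$,
$E_\alpha=Q$. In both cases, for each letter $a$,
\begin{equation}\label{star}
u_a^*=E_a^{-1}u_{\bar a}^tE_a,\qquad E_a^{-1}=\pm\overline{E_{\bar a}} .
\end{equation}
Let $\mathcal F$ be the free unital algebra on the entries of the $u_a$. The
first formula in \eqref{star} defines a $*$-operation on $\mathcal F$, which
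is involutive by the second. The remaining relations of $\mathcal C$ say that
the $u_a$ are unitary, and this set of relations is closed under $*$. So
$\mathcal C$ is the quotient of the algebra $\mathcal F$ by
\begin{equation}\label{rel}
u_{\bar a}^tE_au_a=E_a,\qquad u_aE_a^{-1}u_{\bar a}^t=E_a^{-1}.
\end{equation}

Let $H_a=\CC^n$. For a word $x=a_1\cdots a_k$, let
$u_x=u_{a_1}\otimes\cdots\otimes u_{a_k}$ act on
$H_x=H_{a_1}\otimes\cdots\otimes H_{a_k}$; the empty word gives the trivial
representation on $\CC$. Define
\begin{align*}
\cap_a&:H_{\bar aa}\to\CC,& e_i\otimes e_j&\mapsto (E_a)_{ij},\\
\cup_a&:\CC\to H_{a\bar a},& 1&\mapsto\textstyle\sum_{i,j}(E_a^{-1})_{ij}\,e_i\otimes e_j .
\end{align*}
A \emph{cap} is a map $1\otimes\cap_a\otimes1$ between two of the spaces
$H_x$, and a \emph{cup} is a map $1\otimes\cup_a\otimes1$. Written out in
entries, \eqref{rel} says exactly that $\cap_a$ and $\cup_a$ are
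intertwiners. By \eqref{star}, taking adjoints exchanges caps and cups, up to
sign. Since $E_a^{-1}E_a=E_aE_a^{-1}=I_n$,
\begin{equation}\label{zigzag}
(1\otimes\cap_a)(\cup_a\otimes1)=1,\qquad
(\cap_a\otimes1)(1\otimes\cup_a)=1 .
\end{equation}
Let $K_x\subset H_x$ be the space of vectors killed by every cap defined
on $H_x$.

\begin{lemma}\label{proj}
For each $\xi\in K_x$ there is a linear functional $\omega$ on $\mathcal C$
such that $\omega(u_x)$ is the orthogonal projection of $H_x$ onto $\CC\xi$.
\end{lemma}

\begin{proof}
For each word $y$, let $L_y$ be the span of those vectors $T_m\cdots T_1\xi$
that lie in $H_y$, where $m\ge0$ and the $T_i$ are cups. Cups lengthen words,
so $L_x=\CC\xi$.

The family $(L_y)$ is stable under cups. We check by induction on $m$ that
it is stable under caps. For $m=0$, every cap kills $\xi$. For $m\ge 1$, let
a cap $N$ follow $T_m$. If $N$ contracts both of the tensor factors inserted
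by $T_m$, then $NT_m$ is a scalar. If it contracts just one, then $NT_m=1$ by
\eqref{zigzag}. If it contracts neither, then $NT_m=T'N'$ for a cup $T'$ and
a cap $N'$, and the induction hypothesis applies to $N'T_{m-1}\cdots T_1\xi$.

Let $p_y$ be the orthogonal projection of $H_y$ onto $L_y$. If
$T:H_y\to H_{y'}$ is a cap or a cup, then $TL_y\subset L_{y'}$ and
$T^*L_{y'}\subset L_y$, so $Tp_y=p_{y'}T$. The entries of all the $u_y$ form
the monomial basis of $\mathcal F$, so $\omega(u_y)=p_y$ defines a functional
on $\mathcal F$. Multiplying \eqref{rel} by monomials on both sides, we see
that the ideal of relations is spanned by the entries of the matrices
$Tu_y-u_{y'}T$. Hence $\omega$ vanishes on it and descends to $\mathcal C$.
\end{proof}

\begin{proposition}\label{small}
Let $n\ge2$. The $u_a$ are irreducible, and every unitary representation of
$C$ of dimension at most $n$ is either an identity matrix or of the form
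$Su_aS^*$ with $S\in U(n)$.
\end{proposition}

\begin{proof}
First, a non-zero invariant subspace $V$ of $H_x$ contained in $K_x$ equals
$K_x$. Indeed, take $0\ne\eta\in V$ and any $\zeta\in K_x$ orthogonal to $V$.
Every operator $\omega(u_x)$ preserves $V$. By Lemma~\ref{proj}, the
projection of $\eta$ onto $\CC(\eta+\zeta)$ lies in $V$. It is a non-zero
multiple of $\eta+\zeta$, so $\zeta=0$. In particular $u_a$ is irreducible,
because $K_a=H_a$.

Now realize a non-trivial irreducible representation on a subspace
$V\subset H_x$, with $x=a_1\cdots a_k$ as short as possible; here $k\ge1$.
Caps are intertwiners into shorter words, so they vanish on $V$. Thus
$V=K_x$, and it remains to see that $\dim K_x>n$ when $k\ge2$.

Put $K_j=K_{a_1\cdots a_j}$ and $d_j=\dim K_j$, so that $d_0=1$ and $d_1=n$.
Inside $K_j\otimes\CC^n$, the space $K_{j+1}$ is cut out by at most one more
cap, acting on the last two factors. This cap maps $K_j\otimes\CC^n$ into
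$K_{j-1}$, since $K_j\subset K_{j-1}\otimes\CC^n$. Therefore
$d_{j+1}\ge nd_j-d_{j-1}$, and
\[
d_{j+1}-d_j\ge d_j-d_{j-1}\ge\cdots\ge d_1-d_0>0 . \qedhere
\]
\end{proof}

We also record a standard form of Schur's lemma, valid for every compact
matrix quantum group.

\begin{lemma}\label{schur}
Let $v,v'$ be irreducible unitary representations. Then $P=h(v^t\bar v)$ is
positive and invertible, and $v$ satisfies the relations of $A_u(P)$. The
scalar matrices $X$ with $v^tX\overline{v'}=X$ (resp.\ $v^tXv'=X$) form a
line if $v'\cong v$ (resp.\ $v'\cong\bar v$), and the zero space otherwise.
\end{lemma}

\begin{proof}
The matrix $v^t\bar v=\bar v^*\bar v$ is positive and invertible, hence so is
$P$. Invariance of $h$ gives $v^tP\bar v=P$, that is,
$(v^t)^{-1}=P\bar vP^{-1}$. So the equation for $X$ says that $P^{-1}X$
intertwines $\overline{v'}$ (resp.\ $v'$) with $\bar v$.
\end{proof}

\section{Classification of $A_u(Q)$ for $Q>0$}

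By \eqref{basis} we may scale a positive matrix $Q$ so that
$\Tr Q=\Tr Q^{-1}$. We then call it \emph{normalized}.

\begin{theorem}[Wang]\label{A}
Let $Q$ and $Q'$ be normalized positive invertible matrices, with eigenvalues
$q_1\ge\cdots\ge q_n$ and $q'_1\ge\cdots\ge q'_{n'}$.

{\rm(1)} $A_u(Q)\cong A_u(Q')$ exactly when $n=n'$ and $(q'_1,\dots,q'_n)$
is one of the lists $(q_1,\dots,q_n)$, $(q_n^{-1},\dots,q_1^{-1})$.

{\rm(2)} In any decomposition $A_u(Q)=A*B$ into Woronowicz $C^*$-algebras,
one of the factors is all of $A_u(Q)$.
\end{theorem}

\begin{proof}
(1) By \eqref{basis}, $A_u(Q)$ depends only on the eigenvalues of $Q$.
Replacing $Q$ by $\bar Q^{-1}$ exchanges $E_\alpha$ and $E_\beta$, so
$A_u(\bar Q^{-1})\cong A_u(Q)$, with the fundamental representation going to
$u_\beta$. This proves sufficiency.

Conversely, let $\pi:A_u(Q')\to A_u(Q)$ be an isomorphism, and let $u'$ be
the fundamental representation of $A_u(Q')$. By symmetry assume $n'\le n$.
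If $n=1$, then $Q=Q'=1$. If $n\ge2$, Proposition~\ref{small} gives $n'=n$ and
$\pi(u')=Su_aS^*$, since the entries of $\pi(u')$ generate $A_u(Q)$. Hence
$X=S^tQ'\bar S$ solves $u_a^tX\bar u_a=X$. So does $Q$ if $a=\alpha$, and so
does $\bar Q^{-1}$ if $a=\beta$. By Lemma~\ref{schur}, $S^tQ'\bar S$ equals
$zQ$ or $z\bar Q^{-1}$. Positivity and the normalization force $z=1$.

(2) Let $\varepsilon$ be the character of $A_u(Q)$ with $\varepsilon(u)=I_n$.
Let $\pi:A*B\to A*B$ be the $*$-homomorphism that is the identity on $A$ and
is $\varepsilon(\cdot)1$ on $B$. It preserves $\Phi$ on each factor, so it is
an idempotent morphism with image $A$. Thus $\pi(u)$ is an $n$-dimensional
unitary representation whose entries generate $A$.

Either $\pi(u)=I_n$ or $\pi(u)=Su_aS^*$. For $n\ge2$ this is
Proposition~\ref{small}. For $n=1$ we have $A_u(Q)=C^*(\ZZ)$ and
$\pi(u)=u^m$, and idempotence leaves only $\pi(u)=1$ or $\pi(u)=u$. If
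$\pi(u)=I_n$, then $A=\CC$ and $B=A_u(Q)$. Otherwise $A$ contains the entries
of $u_a$, and $A=A_u(Q)$.
\end{proof}

\section{Classification of $B_u(Q)$ for $Q\bar Q\in\RR I_n$}

\begin{theorem}[Wang]\label{B}
Suppose that $Q\in GL(n,\CC)$ and $Q'\in GL(n',\CC)$, and that $Q\bar Q$ and
$Q'\overline{Q'}$ are real scalar matrices.

{\rm(1)} $B_u(Q)\cong B_u(Q')$ exactly when $n=n'$ and $Q=zS^tQ'S$ for some
$S\in U(n)$ and $z\in\CC^*$.

{\rm(2)} In any decomposition $B_u(Q)=A*B$ into Woronowicz $C^*$-algebras,
one of the factors is all of $B_u(Q)$.
\end{theorem}

\begin{proof}
(1) Sufficiency is \eqref{basis}. Let $\pi:B_u(Q')\to B_u(Q)$ be an
isomorphism. The condition is symmetric in $Q$ and $Q'$, so we may assume
$n'\le n$. The case $n=1$ is trivial. For $n\ge2$, Proposition~\ref{small}
gives $n'=n$ and $\pi(u')=SuS^*$. Then both $S^tQ'S$ and $Q$ solve $u^tXu=X$,
so they are proportional by Lemma~\ref{schur}.

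(2) The proof of Theorem~\ref{A}(2) applies, with $\ZZ/2\ZZ$ in place of
$\ZZ$ when $n=1$.
\end{proof}

\noindent\emph{Remark.}
The parametrization in \cite[Theorem $2'$]{W} now follows by linear algebra.
If $Q\bar Q=cI_n$, then $c^n=|\det Q|^2$, so $c>0$ for odd $n$. Also
$Q^{-1}=c^{-1}\bar Q$, so $\Tr(QQ^*)=\Tr((QQ^*)^{-1})$ exactly when $c=\pm1$,
and in that case the list of singular values of $Q$ is stable under
inversion. (An elementary proof of this trace criterion was asked for in
\cite{W}.)

Normalize $c=\pm1$, which restricts $z$ to the unit circle. If $Q=UD$ is the
polar decomposition, that of $zS^tQS$ is $(zS^tUS)(S^*DS)$. So we may take
$D$ diagonal with decreasing entries, and the condition on $Q$ becomes
$UD=cD^{-1}U^t$. Two such pairs $(U,D)$, $(U',D')$ give isomorphic quantum
groups exactly when $D'=D$ and $U'=zS^tUS$, with $|z|=1$ and $S$ a unitary
commuting with $D$.

\section{Decomposition of $A_u(Q)$ and $B_u(Q)$ for general $Q$}

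Let $Q\in GL(n,\CC)$ be arbitrary. In an isotypical decomposition, the listed
representations are unitary, irreducible and pairwise inequivalent, and their
multiplicities are positive.

\begin{theorem}[Wang]\label{decA}
Write the fundamental representation of $A_u(Q)$ in isotypical form,
$u=S\diag(m_1w_1,\dots,m_kw_k)S^*$ with $S\in U(n)$, and put
$Q_j=h(w_j^t\bar w_j)$. Then $Q_j>0$ and
\[
A_u(Q)\cong A_u(Q_1)*\cdots*A_u(Q_k).
\]
\end{theorem}

\begin{theorem}[Wang]\label{decB}
The fundamental representation of $B_u(Q)$ can be written in isotypical
form as
\[
u=S\diag(m_1w_1,m_1\tilde w_1,\dots,m_kw_k,m_k\tilde w_k,
m'_1w'_1,\dots,m'_lw'_l)S^*,
\]
with $S\in U(n)$ and $k,l\ge0$. Here the $w'_j$ are the self-conjugate
components, and $\tilde w_i=P_i^{1/2}\bar w_iP_i^{-1/2}$ with
$P_i=h(w_i^t\bar w_i)$. If $Q_j$ is any invertible matrix with
$w'_j=Q_j^*\overline{w'_j}(Q_j^*)^{-1}$, then $Q_j\bar Q_j$ is a non-zero
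real scalar matrix, and
\[
B_u(Q)\cong A_u(P_1)*\cdots*A_u(P_k)*B_u(Q_1)*\cdots*B_u(Q_l).
\]
\end{theorem}

\begin{proof}[Proof of Theorems \ref{decA} and \ref{decB}]
We begin with the preliminary assertions of Theorem~\ref{decB}. For a unitary
$u$, the relation $u^tQu=Q$ is equivalent to $u=Q^*\bar u(Q^*)^{-1}$. So
conjugate irreducible representations occur in $u$ equally often. Since
$\tilde w_i$ is unitary by Lemma~\ref{schur}, $u$ has the stated form. The
same equivalence shows that $w'_j$ satisfies the relations of $B_u(Q_j)$.
Substituting the conjugate of the equation for $w'_j$ into that equation
shows that $Q_j^*Q_j^t=(Q_j\bar Q_j)^t$ commutes with $w'_j$. So
$Q_j\bar Q_j$ is scalar, and it is real because it then equals $\bar Q_jQ_j$.

Now let $C$ be the left side and $D$ the right side of either asserted
isomorphism. By \eqref{basis} we may assume $S=I_n$. Then
$u=\diag(v_1,\dots,v_p)$, where each $v_r$ is one of the listed irreducible
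representations. Let $V_r$ be the corresponding matrix over $D$: the
fundamental representation of the appropriate free factor or, when
$v_r=\tilde w_i$, the representation $u_\beta$ of $A_u(P_i)$. By
Lemma~\ref{schur} and the preceding paragraph, there is a morphism
$\rho:D\to C$ with $\rho(V_r)=v_r$. It suffices to show that
$V=\diag(V_1,\dots,V_p)$ satisfies the relations of $C$, for then
$u\mapsto V$ is inverse to $\rho$. Certainly $V$ is unitary and $V^t$ is
invertible.

Let $M_{rs}(v)$ be the space of scalar solutions of $v_r^tX\bar v_s=X$ for
Theorem~\ref{decA}, and of $v_r^tXv_s=X$ for Theorem~\ref{decB}. Define
$M_{rs}(V)$ likewise. The $(r,s)$ block of $Q$ lies in $M_{rs}(v)$, and we
need it to lie in $M_{rs}(V)$. Applying $\rho$ gives
$M_{rs}(V)\subset M_{rs}(v)$. By Lemma~\ref{schur}, $M_{rs}(v)$ is zero
except in the following cases, where it is a line. In each of them the
relations of a free factor (see \eqref{rel}) supply a non-zero
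$X\in M_{rs}(V)$:
\[
\begin{array}{c|c|ccc}
 &\text{Theorem \ref{decA}}&\multicolumn{3}{c}{\text{Theorem \ref{decB}}}\\ \hline
(v_r,v_s)&(w_j,w_j)&(w_i,\tilde w_i)&(\tilde w_i,w_i)&(w'_j,w'_j)\\[2pt]
X&Q_j&P_i^{1/2}&\bar P_i^{-1/2}&Q_j
\end{array}
\]
Hence $M_{rs}(V)=M_{rs}(v)$ for all $r,s$.
\end{proof}

\noindent\emph{Concluding Remarks.}
(1) The proofs of Theorems~\ref{A}(2) and \ref{B}(2) show that an idempotent
morphism of one of these quantum groups has image $\CC$ or the whole algebra.
This excludes non-trivial tensor product decompositions too.

(2) We have not reproved Banica's theorems, which say much more than
Proposition~\ref{small}. At no point did we decompose a tensor product,
count the intertwiners between two words, or decide whether two of the $K_x$
are equivalent.

\end{document}
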